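\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{{\mathbb C}}
\def\kk{{\mathbb K}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\Pic{\operatorname{Pic}}

\numberwithin{equation}{section}

\begin{document}

\title[The extended canonical ring of a symmetric product]
{Short proofs on the extended canonical ring of the symmetric
product of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subseteq\pp^3$ be a smooth curve cut out on a quadric by a
surface of degree $k>2$. Artebani, Laface and Pirola proved that the
extended canonical ring of $C^{(2)}$ is finitely generated exactly
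when the two rulings differ on $C$ by a non-zero torsion class, and
that such curves are analytically dense. We give short proofs of both
results. The first rests on an inequality for holomorphic $1$-forms
on $C\times C$, which handles the smooth quadric and the cone
together. The second rests on a Jacobian matrix which, at one explicit
curve, is a multiple of the identity.
\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a smooth complex projective curve and let
$\pi\colon C^2\to C^{(2)}$ be the quotient of $C^2=C\times C$ by the
exchange of the factors. The branch curve $\Delta$ of $\pi$ and a
canonical divisor $K$ of $C^{(2)}$ define the
{\em extended canonical ring}
\[
 R(\Delta,K)\,:=\,\bigoplus_{(a,b)\in\zz^2}H^0(C^{(2)},a\Delta+bK).
\]
Its finite generation depends on the boundary of the nef cone in the
plane spanned by $\Delta$ and $K$, a cone studied in~\cite{Ko,CK}.
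Artebani, Laface and Pirola~\cite{ALP} settled the question for
complete intersections of a quadric $Q\subseteq\pp^3$ and a surface
of degree $k>2$. Each ruling of $Q$ cuts a $g^1_k$ on such a curve.
Write $\eta_C\in\Pic^0(C)$ for the difference of the two series,
with $\eta_C=0$ when $Q$ is a cone. We reprove the two main theorems
of~\cite{ALP}.

\begin{introthm}\label{teo-1}
For a smooth complete intersection $C\subseteq\pp^3$ of type $(2,k)$,
with $k>2$, the following conditions are equivalent.
\begin{enumerate}
\item The ring $R(\Delta,K)$ is finitely generated.
\item The class $\eta_C$ is non-zero and has finite order.
\end{enumerate}
When they hold, the order of $\eta_C$ is at least $k$.
\end{introthm}

Denote by $\mathcal F_k\subseteq|\Osh_{\pp^1\times\pp^1}(k,k)|$ the
open set of smooth curves, and by $\mathcal F_k^{\rm tor}$ the set of
$C\in\mathcal F_k$ for which $\eta_C$ has finite order.

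\begin{introthm}\label{teo-2}
For $k>2$ the set $\mathcal F_k^{\rm tor}$ is the union of countably
many subvarieties, each of complex dimension at least $4k-1$. Those of
dimension exactly $4k-1$ have analytically dense union in
$\mathcal F_k$.
\end{introthm}

As in~\cite{ALP}, Theorem~\ref{teo-1} reduces to deciding when the
two boundary rays of the nef cone are semiample. There, one ray is
treated with the Kawamata--Viehweg and Zariski--Fujita theorems. For
the other, the authors study the fibration that a semiample divisor
would define and prove, using the Albanese map, that its base is
rational. To exclude the cone they also need a degeneration from
smooth quadrics, a lemma on multiple fibers and a genus bound. Here
the first ray needs only the K\"unneth formula, through the classical
construction of the Szeg\H{o} kernel~\cite{Fay,BB}. For the second we
study no fibration. We restrict to a single divisor in the ray, and
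the hypothesis $k>2$ makes this restriction injective on
$H^1(C^2,\Osh)$. The idea of testing divisors on the Picard variety
of a disjoint divisor comes from Totaro~\cite{To} (see
also~\cite{Ot}). The class in $H^1(\Osh)$ attached to a curve with
trivial normal bundle, which we use for the cone, is familiar from
Ueda theory~\cite{Ne,PT}.

For Theorem~\ref{teo-2} we follow~\cite{ALP} in writing $\eta_C$ in
real period coordinates, now known as the Betti map~\cite{ACZ}, and
we use one of their grid curves. They obtain maximal rank indirectly,
from the classification of the curves with $\eta_C$ of order $k$, the
dimension of a secant variety, an intersection argument and Sard's
theorem. We replace these steps by a sum over roots of unity. Two
related results, neither used here, are the general rank criteria
of~\cite{ACZ} and Nash's proof~\cite{Na} that the spectral curves of
hyperbolic monopoles, which are $(k,k)$ curves subject to the same
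kind of torsion condition, have unobstructed deformations.

Section~\ref{sym} contains the proof of Theorem~\ref{teo-1}.
In Section~\ref{grid} we differentiate $\eta_C$ at a grid curve, and
in Section~\ref{density} we deduce Theorem~\ref{teo-2}. No result
of~\cite{ALP} is assumed. The ground field is $\cc$;
Remark~\ref{ch} extends Theorem~\ref{teo-1} to every algebraically
closed field of characteristic zero.

\section{The second symmetric product}\label{sym}

Let $C$ be as in Theorem~\ref{teo-1}. The quadric $Q$ is smooth along
its smooth ample Cartier divisor $C$, so it is either smooth or a cone
with vertex outside $C$. The rulings give morphisms
$f,f'\colon C\to\pp^1$ of degree $k$, with $f'=f$ for the cone. We
write line bundles additively and put $A=f^*\Osh(1)$,
$A'=f'^*\Osh(1)$. Then $\eta_C=A-A'$ and $H=A+A'$ is the hyperplane
class. Adjunction and the linear normality of complete intersections
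give
\[
 K_C=(k-2)H,\qquad g=g(C)=(k-1)^2,\qquad h^0(C,H)=4.
\]

Let $S=C^2$, with projections $\pi_1,\pi_2$ and diagonal $\delta$,
and set $L\boxtimes L'=\pi_1^*L+\pi_2^*L'$. The pull-back of the
diagonal of $\pp^1\times\pp^1$ by $f\times f$ contains $\delta$ with
multiplicity one, since $f$ is generically unramified. Write it as
$\delta+G$, and define $G'$ in the same way from $f'$. Thus
\begin{equation}\label{classes}
 G\sim A\boxtimes A-\delta,\qquad
 G'\sim A'\boxtimes A'-\delta,\qquad
 G-G'\sim\eta_C\boxtimes\eta_C.
\end{equation}
In particular $G$ and $G'$ are both homologous to $kF_1+kF_2-\delta$,
where $F_i$ is a fiber of $\pi_i$. On $C^{(2)}$ consider the divisors
\[
 M=2K+(5-2k)\Delta,\qquad N=2K+3\Delta.
\]
From $\pi^*\Delta=2\delta$, $\pi^*K\sim K_S-\delta$ and
$K_S\sim(k-2)(H\boxtimes H)$ we get
\begin{equation}\label{pullback}
 \pi^*M\sim2(k-2)(G+G'),\qquad \pi^*N\sim2(K_S+2\delta).
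\end{equation}
We also see that $2K+\Delta$ is ample, as it pulls back to $2K_S$.
A divisor $D$ on $C^{(2)}$ is semiample if and only if $\pi^*D$ is:
if $E\in|n\pi^*D|$ avoids $\pi^{-1}(x)$, then $\pi_*E\in|2nD|$
avoids $x$.

\begin{proposition}\label{ray-1}
The divisor $N$ is semiample.
\end{proposition}
\begin{proof}
A general line bundle $L$ of degree $g-1$ on $C$ has $h^0=h^1=0$.
By K\"unneth, $B=L\boxtimes(K_C-L)$ has $H^1(S,B)=0$. Since
$\Osh_\delta(\delta)=-K_C$, the bundle $(B+\delta)|_\delta$ is
trivial, and its section $1$ lifts to $S$. So some $E\in|B+\delta|$ is
disjoint from $\delta$. Adding to $E$ its image under the exchange of
the factors gives a member of $|K_S+2\delta|$ disjoint from $\delta$.
This system has no base points outside $\delta$ either, because
$|K_S|$ has none. Now use~\eqref{pullback}.
\end{proof}

\begin{lemma}\label{gamma}
If $Q$ is smooth, then $G\cap G'=\emptyset$. If $Q$ is a cone, then
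$\Osh_G(G)\cong\Osh_G$. In both cases $G$ is nef and $G^2=0$.
\end{lemma}
\begin{proof}
Let $Q$ be smooth. Since $(f,f')$ is an embedding, the scheme
$(\delta+G)\cap(\delta+G')$ equals $\delta$. For local equations
$t,u,u'$ of $\delta,G,G'$ this says $(tu,tu')=(t)$, so $(u,u')=(1)$.

Let $Q$ be a cone. The complement of the vertex is the total space of
$\Osh_{\pp^1}(2)$, so $C$ is embedded in it by $f$ and a section
$y\in H^0(C,2A)$. On $G$ we have $f\pi_1=f\pi_2$, which identifies
$\pi_1^*A$ with $\pi_2^*A$. Hence $\pi_1^*y-\pi_2^*y$ is a section of
$(A\boxtimes A)|_G$. As $(f,y)$ is an embedding, its zero scheme is the
Cartier divisor $\delta\cap G$ of $G$. Thus
$(A\boxtimes A)|_G\cong\Osh_G(\delta)$, and $\Osh_G(G)$ is trivial
by~\eqref{classes}.

In both cases $\Osh_G(G')$ is trivial. Since $G'$ is homologous to
$G$, the effective divisor $G$ has intersection number zero with each
of its components. The last assertion follows.
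\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $D$ be an effective divisor on $S$ homologous to $nG$, with $n>0$.
Let $\nu\colon\tilde D\to S$ be the disjoint union of the
normalizations of its components. Then
$\nu^*\colon H^1(S,\Osh_S)\to H^1(\tilde D,\Osh_{\tilde D})$ is
injective. Consequently $\nu^*\colon\Pic^0(S)\to\Pic^0(\tilde D)$ has
finite kernel.
\end{lemma}
\begin{proof}
The map on $H^1(\Osh)$ is the complex conjugate of the pull-back of
holomorphic $1$-forms. Let $\theta=\pi_1^*\omega_1+\pi_2^*\omega_2$ be
a non-zero holomorphic $1$-form on $S$, and put
$\|\omega\|^2=i\int_C\omega\wedge\bar\omega$. The form
$i\,\theta\wedge\bar\theta$ is closed and $D$ is homologous to
$n(kF_1+kF_2-\delta)$, so
\begin{align*}
 \frac1n\int_D i\,\theta\wedge\bar\theta
 &=k\|\omega_1\|^2+k\|\omega_2\|^2-\|\omega_1+\omega_2\|^2\\
 &\geq(k-2)\bigl(\|\omega_1\|^2+\|\omega_2\|^2\bigr)>0.
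\end{align*}
Therefore $\nu^*\theta\neq0$. The second assertion holds because a
homomorphism of compact complex tori with injective differential has
finite kernel.
\end{proof}

\begin{lemma}\label{order}
If $Q$ is smooth, then $n\eta_C\neq0$ for $0<n<k$.
\end{lemma}
\begin{proof}
In the exact sequence
\[
 0\longrightarrow\Osh_Q(n-k,-n-k)\longrightarrow\Osh_Q(n,-n)
 \longrightarrow\Osh_C(n\eta_C)\longrightarrow0
\]
the middle sheaf has no sections. The first has $H^1=0$ by K\"unneth,
both of its degrees being negative. Hence $H^0(C,n\eta_C)=0$.
\end{proof}

\begin{proposition}\label{ray-2}
The divisor $M$ is semiample if and only if $\eta_C$ is non-zero and
has finite order.
\end{proposition}
\begin{proof}
By~\eqref{pullback} we may replace $M$ by $G+G'$. If $\eta_C\neq0$ has
order $n$, then $Q$ is smooth and $2nG$, $2nG'$ are disjoint members
of $|n(G+G')|$. So this system is base point free.

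Conversely, suppose that $|n(G+G')|$ is base point free for some
$n>0$. A general member $D$ has no component in common with $G+G'$,
and $D\cdot(G+G')=0$ by Lemma~\ref{gamma}. Hence $D$ is disjoint from
$G\cup G'$. Let $\nu\colon\tilde D\to S$ be as in Lemma~\ref{key}.

Assume that $Q$ is smooth. The class
$\eta_C\boxtimes\eta_C\sim G-G'$ is trivial on $\tilde D$, so it has
finite order by Lemma~\ref{key}. Restricting to $C\times\{q\}$ shows
that $\eta_C$ has finite order, and $\eta_C\neq0$ by
Lemma~\ref{order}.

Assume that $Q$ is a cone. The inclusion $\Osh_S\to\Osh_S(G)$ becomes
an isomorphism on $\tilde D$. Thus the injective map of
Lemma~\ref{key} factors through $H^1(S,\Osh_S)\to H^1(S,\Osh_S(G))$,
which is then injective too. It follows that
\[
 H^0(S,\Osh_S(G))\longrightarrow H^0(G,\Osh_G(G))
\]
is onto. Since $\Osh_G(G)$ is trivial, $|G|$ is base point free. Its
restriction to $C\times\{q\}$ shows that $A-q$, of degree $k-1>0$, is
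base point free. So $h^0(A-q)\geq2$ and, as $|A|$ has no base points,
$h^0(A)\geq3$. The elementary inequality
$\dim|2A|\geq2\dim|A|$ of~\cite[Lemma IV.5.5]{Ha} now gives
$h^0(2A)\geq5$. This is impossible, because $2A=H$ and $h^0(H)=4$.
\end{proof}

The remaining step is standard, and its second half follows~\cite{ALP}.
It uses a theorem of Zariski (\cite{Za}, see also~\cite[Lemma 2.8]{HK}):
if $D_1,\dots,D_r$ are semiample divisors on a smooth projective
variety $X$, then the algebra
$\bigoplus_{m\in\zz_{\geq0}^r}H^0(X,\sum m_iD_i)$ is finitely
generated.

\begin{proof}[Proof of Theorem~\ref{teo-1}]
By Proposition~\ref{ray-2} and Lemma~\ref{order} it suffices to show
that $R=R(\Delta,K)$ is finitely generated if and only if $M$ is
semiample. Put $\Lambda=\zz\Delta\oplus\zz K$. By Lemma~\ref{gamma}
and~\eqref{pullback}, $M$ is nef and $M^2=0$.

Suppose that $R$ has homogeneous generators $s_1,\dots,s_r$. For
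$x\in C^{(2)}$ let $\sigma_x\subseteq\Lambda\otimes\qq$ be the cone
spanned by the degrees of those $s_i$ which do not vanish at $x$.
Every homogeneous element of $R$ is a linear combination of monomials
in the $s_i$. So $D\in\sigma_x$ if and only if some positive multiple
of $D$ has a section not vanishing at $x$. In particular $\sigma_x$
contains the ample divisor $M+\varepsilon(2K+\Delta)$ for every
rational $\varepsilon>0$. A finitely generated cone is closed, hence
$M\in\sigma_x$. Only finitely many subsets of the generators occur as
$x$ varies, so one multiple of $M$ is base point free.

Suppose now that $M$ is semiample. We have $N\cdot\Delta=0$, since
$K_S+2\delta$ is trivial on $\delta$, and $M\cdot\Delta>0$, since
$G\cdot\delta=2k+2g-2$. From $N-M=(2k-2)\Delta$ we also get
$M\cdot N>0$. Therefore
\[
 \Lambda^+:=\{D\in\Lambda : D\cdot M\geq0,\ D\cdot\Delta\geq0\}
 =\Lambda\cap(\qq_{\geq0}M+\qq_{\geq0}N).
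\]
This monoid is finitely generated by Gordan's lemma, and its elements
are semiample by Proposition~\ref{ray-1}. Zariski's theorem, applied to
generators of $\Lambda^+$, shows that
$R^+=\bigoplus_{D\in\Lambda^+}R_D$ is finitely generated. Let
$s_\Delta\in R$ be the section defining $\Delta$. Any non-zero
homogeneous element of $R$ can be written as $s_\Delta^m s$, where
$m\geq0$ and $s\in R$ does not vanish identically on $\Delta$. The
zero divisor of $s$ meets both $\Delta$ and the nef divisor $M$
non-negatively, so $s\in R^+$. Hence $R=R^+[s_\Delta]$ is finitely
generated.
\end{proof}

\begin{remark}\label{ch}
Theorem~\ref{teo-1} holds over any algebraically closed field $\kk$ of
characteristic zero. Indeed $C\subseteq Q$ and $K$ are defined over a
countable algebraically closed subfield of $\kk$, which embeds in
$\cc$. The formation of $R(\Delta,K)$ commutes with field extension,
and such an extension affects neither finite generation nor the order
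of $\eta_C$.
\end{remark}

\section{A grid curve}\label{grid}

Let $x,y$ be affine coordinates on $\pp^1\times\pp^1$ and let $C_0$ be
the curve of bidegree $(k,k)$ defined by
\[
 F=(x^k+1)(y^k+1)-4.
\]
It is the fiber product of the maps $x\mapsto(3-x^k)/(1+x^k)$ and
$y\mapsto y^k$ from $\pp^1$ to $\pp^1$. Their branch loci $\{3,-1\}$
and $\{0,\infty\}$ are disjoint, so $C_0$ is smooth. The curve contains
the grid $\mu_k\times\mu_k$, where $\mu_k$ is the group of $k$-th roots
of unity, and at a point $(a,b)$ of the grid
\begin{equation}\label{partials}
 \partial_xF=2k/a,\qquad \partial_yF=2k/b.
\end{equation}
We deform $C_0$ in $g=(k-1)^2$ directions. For small
$t=(t_{rs})\in\cc^g$ let $C_t\in\mathcal F_k$ be defined by
\[
 F_t=F+\sum_{r,s=1}^{k-1}t_{rs}\,x^{k-r}y^{k-s}.
\]
By adjunction, a basis of $H^0(C_t,K_{C_t})$ is given by
\[
 \omega_{ij}(t)=\frac{x^{i-1}y^{j-1}\,dx}{\partial_yF_t},
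 \qquad 1\leq i,j\leq k-1.
\]
By~\eqref{partials} and the implicit function theorem, near each
$(a,b)\in\mu_k\times\mu_k$ the curve $C_t$ meets the line $x=a$ in one
point $p_{ab}(t)$ and the line $y=b$ in one point $q_{ab}(t)$, both
holomorphic in $t$. These account for all $k$ intersections of $C_t$
with each line, so
\[
 k\eta_{C_t}\sim\sum_{a,b\in\mu_k}\bigl(p_{ab}(t)-q_{ab}(t)\bigr).
\]
Thus $k\eta_{C_0}=0$, and the Abel--Jacobi image of $k\eta_{C_t}$ is
represented by the vector
\[
 z_{ij}(t)=\sum_{a,b\in\mu_k}\int_{q_{ab}(t)}^{p_{ab}(t)}\omega_{ij}(t),
\]
where each path stays in a small disk of $C_t$ near $(a,b)$.

\begin{proposition}\label{jacobian}
For all $i,j$ we have $z_{ij}(t)=\frac14t_{ij}+O(|t|^2)$.
\end{proposition}
\begin{proof}
Near $(a,b)$ we use $x$ as a coordinate on $C_t$. Solving $F_t(x,b)=0$
to first order with~\eqref{partials} gives
\[
 x(p_{ab}(t))-x(q_{ab}(t))
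 =\frac{a}{2k}\sum_{r,s}t_{rs}\,a^{-r}b^{-s}+O(|t|^2).
\]
On the segment between these two values
$\omega_{ij}(t)=\bigl(a^{i-1}b^{j}/2k+O(|t|)\bigr)\,dx$. Hence
\[
 z_{ij}(t)=\frac1{4k^2}\sum_{r,s}t_{rs}
 \sum_{a,b\in\mu_k}a^{i-r}b^{j-s}+O(|t|^2).
\]
The inner sum is $k^2$ if $(r,s)=(i,j)$ and zero otherwise.
\end{proof}

\section{Density of the torsion locus}\label{density}

The variety $\mathcal F_k$ is smooth and connected, of dimension
$k^2+2k=g+4k-1$. Let $\mathcal J\to\mathcal F_k$ be the family of
Jacobians, of which $C\mapsto\eta_C$ is an algebraic section.

\begin{proof}[Proof of Theorem~\ref{teo-2}]
For $n\geq1$ put $Z_n=\{C\in\mathcal F_k : nk\eta_C=0\}$, so that
$\mathcal F_k^{\rm tor}=\bigcup_nZ_n$. The zero section of $\mathcal J$
is locally defined by $g$ equations. Hence $Z_n$ is Zariski closed and
all its components have dimension at least $4k-1$.

Let $\mathcal U\to\mathcal F_k$ be the universal covering and let
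$u_0\in\mathcal U$ lie over $C_0$. Over $\mathcal U$ the family
$\mathcal J$ is the quotient of the vector bundle with fibers
$H^0(C,K_C)^*$ by the lattice of periods. This lattice has a basis of
holomorphic sections $\lambda_1,\dots,\lambda_{2g}$, which form a real
basis of each fiber. The section $k\eta_C$ lifts to a holomorphic
section $z$ of the vector bundle with $z(u_0)=0$. Writing
\[
 z=\beta_1\lambda_1+\dots+\beta_{2g}\lambda_{2g}
\]
defines a real analytic map $\beta\colon\mathcal U\to\rr^{2g}$. The
preimage of $Z_n$ in $\mathcal U$ is $\beta^{-1}(\frac1n\zz^{2g})$.

Along the family $C_t$ of Section~\ref{grid} the coordinates of $z$ are
the $z_{ij}(t)$, since both are continuous lifts of $k\eta_{C_t}$
vanishing at $t=0$. So $dz$ is surjective at $u_0$ by
Proposition~\ref{jacobian}. As $\beta(u_0)=0$, we have
$dz=\sum_l\lambda_l(u_0)\,d\beta_l$ at $u_0$, and thus $d\beta$ is
surjective there. Some maximal minor of $d\beta$ is therefore non-zero
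near $u_0$. Since $\beta$ is real analytic and $\mathcal U$ is
connected, $\beta$ is a submersion on a dense open set
$\mathcal V\subseteq\mathcal U$.

A submersion is an open map, so $\mathcal V\cap\beta^{-1}(\qq^{2g})$ is
dense in $\mathcal U$. Let $u$ be a point of this set, say
$\beta(u)\in\frac1n\zz^{2g}$. Near $u$ the preimage of $Z_n$ is a fiber
of $\beta$, hence a manifold of real codimension $2g$. So the image of
$u$ in $\mathcal F_k$ lies on a component of $Z_n$ of complex dimension
exactly $4k-1$, and the union of these components is dense.
\end{proof}

\end{document}
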